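# Which norm-preserving λ-terms are quantum algorithms?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Type systems for the linear-algebraic λ-calculus impose a norm on terms in order to single out the quantum algorithms. We determine what a norm guarantees for second-order programs whose arguments are black boxes. If the arguments are exact unitary gates, it suffices: every norm-preserving program is a finite circuit. Our main theorem treats arguments that may be noisy, however weakly. Take a linear program that sends unitaries to unitaries, and a quantum computer that may call each argument an unbounded number of times but must stop with probability one. The computer can run the program exactly if and only if the program equals a circuit that calls each argument once, in a fixed order. This holds in all dimensions and for any number of arguments. Hence recursion and duplication together implement no unitary process with indefinite causal order.

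## 1. Introduction

### Norms in the linear-algebraic λ-calculus

The calculus *Lineal* of Arrighi and Dowek [1] admits linear combinations of λ-terms. It expresses all quantum algorithms, and also many evolutions that are not physical. Arrighi and Díaz-Caro [2] attribute this excess to the lack of a norm condition, and propose to impose norms through types. Their system *Scalar* is designed to certify that the scalars of a normal form add up to one. The programme continued with the vectorial calculus [3] and reached the quantum norm in [4], where the functions from qubits to qubits are exactly the unitary ones.

At first order this settles the matter, because a unitary matrix is a circuit. A second-order term, however, receives functions and can superpose different ways of calling them. This is *quantum control*. We ask when such a term, if it preserves the norm, is a quantum algorithm.

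### Running a term on black boxes

Two lines of work bear on this question.

- *Languages with quantum control.* Recent calculi allow quantum branching over arbitrary channels [5, 6]. Hirata and Tsukada [6] compile closed programs to circuits. Their compilation uses the code of the arguments, so it does not apply to black boxes.
- *Indefinite causal order.* The quantum switch [7] calls two arguments in a superposition of orders. It is the basic example of a unitary process [8]. Barrett, Lorenz and Oreshkov [9] characterise the unitary processes that are circuits with one call per argument. Bavaresco et al. [10] ask whether *extra* calls allow a circuit to simulate processes with indefinite order, and prove lower bounds for the switch. Cheng [11] shows that no circuit with finitely many calls simulates the switch exactly. Li [12] and Goldin [13] also study its query cost.

To our knowledge, the earlier impossibility results for arbitrarily many calls concern the switch and circuits of finite size. They give no classification. Nor do they cover programs with recursion, which can retry until they succeed.

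### What a norm guarantees

We classify all unitary processes, with recursion allowed. A unitary process can be realised on black-box channels exactly when it is a circuit with one call per argument (Theorem 4.1). It is enough to test channels arbitrarily close to one tuple of gates. If the arguments have dimension at least three, or if the number of calls is bounded, it is even enough to test barycentric combinations of gates. The theorem covers processes that become circuits as soon as one argument is fixed to a gate (Example 6.1), so it does not follow by restricting to a switch.

Two positive results, assembled from known tools, show that the hypotheses matter. On exact gates every norm-preserving program is realisable (Theorem 5.1). Without a quantum input, recursion does realise indefinite order (Proposition 5.2).

The main proof examines the effect of a single faulty call. Its notion of a *blind* call is the Knill–Laflamme condition [14]. The idea that correctable faults cannot generate a continuous logical action is that of Eastin and Knill [15]. Differentiating a circuit with respect to its black box is also the method of [16].

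### Plan

Section 2 defines programs and processes, and Section 3 the machines that run them. Section 4 proves the main theorem. Section 5 gives the positive results, and Section 6 the applications. Section 7 summarises. Two proofs are deferred to the appendix.

## 2. Second-order programs

### Intuitions

With the usual encodings, the switch is the term
$$\lambda f\,\lambda g\,\lambda(c,x)\ \text{if } c=0 \text{ then } (0,\,g(fx)) \text{ else } (1,\,f(gx)).$$
Application is linear, so $c$ may be in superposition. On matrices the term computes
$$\mathrm{Sw}(K_1,K_2)=|0\rangle\langle0|\otimes K_2K_1+|1\rangle\langle1|\otimes K_1K_2 .$$
Each argument is called once along each path, so this expression is linear in each $K_i$. Its action on noisy arguments is then obtained by summing over their Kraus operators.

### Definitions

The terms and base terms of *Lineal* are
$$\mathbf t::=\mathbf b\mid \mathbf t\,\mathbf t\mid \mathbf 0\mid\alpha.\mathbf t\mid\mathbf t+\mathbf t,\qquad \mathbf b::=x\mid\lambda x\,\mathbf t,$$
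with scalars in a commutative ring. A closed term evaluates, if it terminates, to a finite list $\sum_k\alpha_k.\mathbf b_k$ of weighted abstractions:

- An abstraction $\mathbf b$ gives $1.\mathbf b$, and $\mathbf 0$ gives the empty list.
- A sum concatenates lists, and a scalar multiplies the weights.
- If $\mathbf t$ gives $\sum_k\alpha_k.\lambda x\,\mathbf u_k$, $\mathbf r$ gives $\sum_l\beta_l.\mathbf b_l$, and each $\mathbf u_k[\mathbf b_l/x]$ gives $v_{kl}$, then $\mathbf{t}\mathbf{r}$ gives $\sum_{k,l}\alpha_k\beta_l\,v_{kl}$.

As in [4], nothing is cancelled. No rule inspects a scalar, so evaluation commutes with ring homomorphisms.

The basis states of $\mathbb C^d$ are the terms $|a\rangle=\lambda y_1\dots\lambda y_d\,y_a$. A matrix $K$ with $d$ columns is encoded as
$$\ulcorner K\urcorner=\lambda x\ x\,\big(\lambda y\,\textstyle\sum_aK_{a1}.|a\rangle\big)\cdots\big(\lambda y\,\sum_aK_{ad}.|a\rangle\big)\,(\lambda y\,y).$$
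Fix dimensions $d_1,\dots,d_n\ge2$ and $D',D\geq1$. Let $X_i$ be a $d_i\times d_i$ matrix of indeterminates.

**Definition 2.1.** A *program* is a closed term $\mathbf t$ with complex scalars such that, for each basis state $|b\rangle$ of $\mathbb C^{D'}$, the term $\mathbf t\,\ulcorner X_1\urcorner\cdots\ulcorner X_n\urcorner\,|b\rangle$ evaluates to a list of basis states of $\mathbb C^D$. The total weight of $|a\rangle$ in this list is the entry $(a,b)$ of a polynomial matrix $[\![\mathbf t]\!](X_1,\dots,X_n)$.

The program is *norm-preserving* if $[\![\mathbf t]\!]$ sends tuples of unitaries to isometries. It is *linear* if $[\![\mathbf t]\!]$ is multilinear.

No typing discipline is assumed, so our results apply to any type system whose second-order terms are programs in this sense.

**Lemma 2.2 (Definability).** *The maps $[\![\mathbf t]\!]$ are exactly the polynomial maps.*

*Proof.* See Appendix A.1. ∎

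Write $M_d$ for the complex $d\times d$ matrices. A *channel* is a map $\rho\mapsto\sum_aK_a\rho K_a^\dagger$ with $\sum_aK_a^\dagger K_a=1$. It is a *gate* if one Kraus operator suffices. It is *barycentric* if it is a convex combination of gates.

**Definition 2.3.** A *process* is a multilinear map $W:M_{d_1}\times\dots\times M_{d_n}\to M_D$ that sends tuples of unitaries to unitaries. For channels $C=(C_1,\dots,C_n)$ with Kraus operators $K_{i,a}$, put
$$W[C](\rho)=\sum_{\vec a}W(K_{\vec a})\,\rho\,W(K_{\vec a})^\dagger,\qquad K_{\vec a}=(K_{1,a_1},\dots,K_{n,a_n}).$$
The process is *sequential* if there are a permutation $\sigma$ and unitaries $V_0,\dots,V_n$ such that
$$W(K_1,\dots,K_n)=V_n(K_{\sigma(n)}\otimes1)V_{n-1}\cdots V_1(K_{\sigma(1)}\otimes1)V_0 .$$

By multilinearity, $W[C]$ does not depend on the choice of Kraus operators. By Lemma 2.2, the processes are the denotations of the linear norm-preserving programs with $D'=D$. They include the unitary processes of [8] whose slots have equal input and output dimensions.

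## 3. Procedures

A machine alternates between its own operations and calls to the black boxes. After each call it may stop.

**Definition 3.1.** A *procedure* consists of:

- a schedule $\iota(1),\iota(2),\ldots\in\{1,\dots,n\}$;
- Hilbert spaces $\mathcal H_0=\mathbb C^{D'}$, $\mathcal H_s=\mathbb C^{d_{\iota(s)}}\otimes B_s$ for $s\ge1$, and $E_s$ for $s\geq0$;
- operators $G_{s+1}:\mathcal H_s\to\mathcal H_{s+1}$ (continue) and $T_s:\mathcal H_s\to\mathbb C^D\otimes E_s$ (stop), such that $G_{s+1}^\dagger G_{s+1}+T_s^\dagger T_s=1$.

It is *bounded* if $\mathcal H_s=0$ for all large $s$.

Call number $s$ applies $C_{\iota(s)}$ to the first factor of $\mathcal H_s$. We write $K$ for $K\otimes1$. The *amplitude* of a word $K_1,\dots,K_s$ of matrices is
$$Z(K_1,\dots,K_s)=K_sG_s\cdots K_1G_1:\mathcal H_0\to\mathcal H_s .$$

Fix Kraus operators for the channels $C$. The *continuation* $R_s:\mathcal H_s\to\mathbb C^D\otimes\mathcal E_s$ is the direct sum of the operators
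$$T_r\,K_rG_r\cdots K_{s+1}G_{s+1}.$$
The sum ranges over all $r\ge s$ and all choices of Kraus operators for the calls $s+1,\dots,r$, and $\mathcal E_s$ is the corresponding sum of copies of the spaces $E_r$. The normalisation conditions telescope, so $R_s$ is a contraction.

**Definition 3.2.** A procedure *realises* $W$ on $C$ if $R_0$ is an isometry and $\mathrm{tr}_{\mathcal E_0}(R_0\rho R_0^\dagger)=W[C](\rho)$ for all $\rho$.

The first condition says that the procedure stops with probability one. The expected number of calls may be infinite.

**Remark 3.3.** The fixed schedule is no restriction. A machine that chooses its calls adaptively can go through all the arguments in each round, and feed blank ancillas to those it does not need. Measurement outcomes and the classical state are stored in $B_s$, and the space $E_s$ receives everything that is discarded. Procedures thus include circuits, classical control, loops and general recursion. They may also route data into the boxes by controlled swaps.

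## 4. Rigidity

The next theorem is the main result.

**Theorem 4.1 (Rigidity).** *Let $W$ be a process. Let $\mathcal N$ be an open set of tuples of channels that contains a tuple of gates. Then $W$ is sequential whenever one of the following holds.*

- **(A)** *Some procedure realises $W$ on $\mathcal N$.*
- **(B)** *All $d_i\ge3$, and some procedure realises $W$ on the barycentric tuples of $\mathcal N$.*
- **(C)** *Some bounded procedure realises $W$ on the barycentric tuples of $\mathcal N$.*

*Conversely, a sequential process is realised on all channels by a procedure that calls each argument once.*

The converse holds by definition. For the direct statement, we call a call *blind* if a fault there reveals nothing about the input. Blind calls turn out to have no effect on the result, so some call is not blind. What the first such call sees cannot depend on any argument. The argument it calls therefore comes first in $W$, and we conclude by induction.

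### 4.1. Preliminary lemmas

We write $\mathrm{sp}(\dots)$ for the complex linear span. Elements of $M_D\otimes E$ are read as operators $\mathbb C^D\to\mathbb C^D\otimes E$, so that
$$(A\otimes\alpha)^\dagger(B\otimes\beta)=\langle\alpha,\beta\rangle A^\dagger B.$$
A *reflection* is a matrix $L_v=1-2|v\rangle\langle v|$ with $v$ a unit vector. The reflections and the identity together span $M_d$.

#### 4.1.1. Lemmas about processes

For a tuple $U$ of unitaries, define
$$\pi_i^U(L)=W(U)^\dagger\,W(U_1,\dots,U_iL,\dots,U_n).$$
This is the operator on the input that has the same effect as inserting $L$ before argument $i$. When $U$ is fixed, we write $\pi_i$ for $\pi_i^U$ and $W$ for $W(U)$.

The first lemma is a finite-dimensional case of a theorem of Russo and Dye [17].

**Lemma 4.2 (Jordan property).** *The linear map $\pi=\pi_i^U$ is injective. It satisfies $\pi(1)=1$, $\pi(L^\dagger)=\pi(L)^\dagger$ and $\pi(L^2)=\pi(L)^2$.*

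*Proof.* The map is unital and preserves unitaries. Let $P$ be an orthogonal projection and $Q=\pi(P)$. Then $Q+z(1-Q)$ is unitary for all $|z|=1$. This forces $Q^\dagger(1-Q)=0$, so $Q$ is an orthogonal projection.

Mutually orthogonal projections have mutually orthogonal images, since the sum of the images is a projection. The spectral theorem now gives both identities for Hermitian $L$. Linearity and polarisation give them for all $L$.

The rank of $\pi(|v\rangle\langle v|)$ is continuous in the unit vector $v$, so it is constant. Summing over a basis shows that it equals $D/d_i$. Hence $\mathrm{tr}\,\pi(H)^2=(D/d_i)\,\mathrm{tr}\,H^2$ for Hermitian $H$, and $\pi$ is injective. ∎

In particular $\pi_i(L_v)$ is a Hermitian involution and is not a scalar.

We will need faults that cannot be hidden. Say that $M$ is *generic* for $\pi_i^U$ if $N=\pi_i^U(M)$ satisfies $N^\dagger N\notin\mathrm{sp}(1,N,N^\dagger)$.

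**Lemma 4.3 (Generic faults).** *The generic matrices contain a dense open subset of $M_{d_i}$. If $d_i\ge3$, they also contain a dense open subset of the Hermitian matrices.*

*Proof.* For $M=|1\rangle\langle2|$, Lemma 4.2 gives $N\neq0$ and $N^2=0$. Take a unit vector $v$ with $N^\dagger Nv=\tau^2v$ and $\tau>0$, and put $u=Nv/\tau$. Then $u\perp v$. The plane spanned by $u$ and $v$ is invariant under $N$ and $N^\dagger$, and $N$ acts on it as $\tau|u\rangle\langle v|$. So $1,N,N^\dagger,N^\dagger N$ are linearly independent. Their Gram determinant is a real polynomial in $M$, hence it is nonzero on a dense open set.

If $H$ is Hermitian with at least three distinct eigenvalues, then $1,H,H^2$ are independent. So $H$ is generic by Lemma 4.2. ∎

The next lemma recognises an argument that is called before all the others.

**Lemma 4.4 (First argument).** *Suppose that $\pi_i^U$ does not depend on $U$. Let $W'$ be the process obtained by fixing argument $i$ to a unitary $U_i^0$. Then there are unitaries $V,V'$ such that*
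$$W(K_1,\dots,K_n)=W'\big((K_j)_{j\ne i}\big)\,V'\,(K_i\otimes1)\,V .$$

*Proof.* Write $\pi=\pi_i^U$. Multiplying $U_i$ on the right by a unitary $A$ multiplies $W(U)$ on the right by $\pi(A)$. Doing this twice gives $\pi(AA')=\pi(A)\pi(A')$. Unitaries span $M_{d_i}$, so $\pi$ is a unital $*$-homomorphism. Hence $\pi(L)=V^\dagger(L\otimes1)V$ for a unitary $V$. Finally,
$$W(K)=W'\big((K_j)_{j\neq i}\big)\,\pi(U_i^{0\dagger}K_i)$$
holds for unitary $K$, and so for all $K$ by multilinearity. ∎

#### 4.1.2. Lemmas about procedures

An exact realisation loses no amplitude, and it produces only combinations of the Kraus operators of its target.

**Lemma 4.5 (Continuations).** *Suppose that a procedure realises $W$ on $C$. Let $Z$ be the amplitude of a word of $s$ Kraus operators of $C$. Then:*

1. $(R_sZ)^\dagger R_s=Z^\dagger$.
2. $R_sZ=\sum_{\vec a}W(K_{\vec a})\otimes v_{\vec a}$ *for some vectors with* $\|v_{\vec a}\|\le1$.

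*Proof.* Let $Z_w$ range over the amplitudes of all such words. The operator $R_0$ is the direct sum of the operators $R_sZ_w$ and of an operator $Y$ that collects the runs with fewer than $s$ calls. The normalisation conditions give $Y^\dagger Y+\sum_wZ_w^\dagger Z_w=1$. Since $R_0^\dagger R_0=1$, we obtain
$$\sum_wZ_w^\dagger(1-R_s^\dagger R_s)Z_w=0.$$
Every term is positive, so $(1-R_s^\dagger R_s)Z_w=0$. This proves (1).

Now read $R_0$ as a linear map $A$ from the conjugate space of $\mathcal E_0$ to $M_D$. Let $B$ send the basis vector indexed by $\vec a$ to $W(K_{\vec a})$. Equality of the two channels says that $AA^\dagger=BB^\dagger$, so $A=BS$ for a contraction $S$. This is (2) for $s=0$. Projecting onto a direct summand gives the general case. ∎

#### 4.1.3. Lemmas about faults

From now on, fix a procedure as in (A), (B) or (C). Let $\mathcal U$ be the set of tuples of unitaries whose gates lie in $\mathcal N$. It is open and nonempty. For $U\in\mathcal U$ we use the following notation.

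- $z_s$ is the amplitude of $s$ calls in which each call $t$ applies $U_{\iota(t)}$.
- $z_s^t(M)$, for $t\le s$, is the same amplitude with a *fault* $M$ at call $t$. That call applies $U_{\iota(t)}M$ instead.
- $R_s^0$ is the continuation for the gates $U$.

What call $s$ sees of the input is described by
$$\Phi_s(L)=z_s^\dagger\,z_s^s(L)=(G_sz_{s-1})^\dagger\,L\,(G_sz_{s-1}).$$
Note that $z_s^s(M)^\dagger z_s^s(M)=\Phi_s(M^\dagger M)$. We say that call $s$ is *blind at $U$* if $\Phi_s(L)$ is a scalar for every $L$.

A unitary fault can only act as the same fault in $W$, or not act at all.

**Lemma 4.6 (One fault).** *Let $U\in\mathcal U$, let $i=\iota(s)$, and let $L\in M_{d_i}$ be unitary. Then*
$$R_s^0z_s\in W\otimes\mathcal E_s,\qquad R_s^0z_s^s(L)\in\mathrm{sp}\big(W,W\pi_i(L)\big)\otimes\mathcal E_s,\qquad\Phi_s(L)\in\mathrm{sp}\big(1,\pi_i(L)\big).$$

*Proof.* The first claim is Lemma 4.5(2) for the gates $U$.

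For the second, give argument $i$ the Kraus operators $\sqrt{1-\delta}\,U_i$ and $\sqrt\delta\,U_iL$, with $\delta>0$ small. This tuple is barycentric and lies in $\mathcal N$. Each summand $T_rz_r^s(L)$ of $R_s^0z_s^s(L)$ is a nonzero multiple of a summand of $R_0$ for these channels. So Lemma 4.5(2) applies to it.

For the third, Lemma 4.5(1) gives $\Phi_s(L)=(R_s^0z_s)^\dagger R_s^0z_s^s(L)$. ∎

The key lemma says that a fault at a blind call affects neither the result nor, in essence, what later calls see. Recursion makes this delicate. After a fault, a procedure may wait for a second one before it stops, so $R_s^0$ need not preserve the norm of a faulty amplitude. We therefore keep the noise switched on, with two faults of very different strengths.

**Lemma 4.7 (Blind calls).** *Let call $t$ be blind at $U\in\mathcal U$. Let $j=\iota(t)$, and let $H\in M_{d_j}$ be Hermitian.*

1. *For all $s\ge t$, we have $T_sz_s^t(H)\in W\otimes E_s$.*
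2. *Let $s>t$ and $i=\iota(s)$. Let $L\in M_{d_i}$ be a reflection with $\pi_j(H)\notin\mathrm{sp}(1,\pi_i(L))$. Then*
$$z_s^t(H)^\dagger z_s^s(L)\in\mathrm{sp}\big(1,\pi_i(L),\pi_j(H)\big).$$
*In cases (A) and (C), this operator lies in $\mathrm{sp}(1,\pi_i(L))$.*

*Proof.* Case (C) is treated in Appendix A.2. Let $\mathcal M$ be $M_{d_j}$ in case (A), and the space of Hermitian matrices in case (B). Fix $i$ and $L$ as in (2). For (1), any $i$ and any reflection $L$ will do.

Take a generic $M\in\mathcal M$ such that $N=\pi_j(M)$ is not in $\mathrm{sp}(1,\pi_i(L))$. Such matrices are dense in $\mathcal M$, by Lemmas 4.2 and 4.3.

*The channels.* Let $\varepsilon>0$ be small. Give argument $j$ the Kraus operator $\varepsilon U_jM$, and give argument $i$ the Kraus operator $\varepsilon^2U_iL$. If $i=j$, this argument receives both. Complete the family of each argument $k$ with a *main* operator $U_kA_k$, where $A_k$ is positive and is determined by normalisation. Then $A_k\to1$ as $\varepsilon\to0$, so the tuple lies in $\mathcal N$.

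If $M$ is Hermitian, the tuple is barycentric. Indeed, $A_j$ then commutes with $M$, the matrices $A_j\pm\mathrm i\varepsilon M$ are multiples of unitaries, and
$$A_j\rho A_j+\varepsilon^2M\rho M=\tfrac12\sum_\pm(A_j\pm\mathrm i\varepsilon M)\,\rho\,(A_j\pm\mathrm i\varepsilon M)^\dagger .$$

So in both cases the procedure realises $W$ on this tuple. Write $R_s^\varepsilon$ for its continuations. The Kraus operators of the target are $W_0$, $\varepsilon W_1$, $\varepsilon^2W_2$ and, if $i\ne j$, $\varepsilon^3W_3$. As $\varepsilon\to0$,
$$W_0\to W,\qquad W_1\to WN,\qquad W_2\to W\pi_i(L),$$
and $W_3$ stays bounded. All estimates below are in norm, as $\varepsilon\to0$.

*The blind fault.* For $r\ge t$, let $x_r$ be the amplitude of $r$ calls that applies $U_jM$ at call $t$ and the main operators elsewhere. Then $x_r\to z_r^t(M)$. Apply Lemma 4.5(2) to $\varepsilon x_t$ and divide by $\varepsilon$. This gives
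$$R_t^\varepsilon x_t=W_0\otimes\beta+W_1\otimes\alpha+O(\varepsilon),\qquad\|\alpha\|\le1,$$
where $\alpha$ and $\beta$ depend on $\varepsilon$. The left side is bounded and $W_0\to W$, so $\beta$ is bounded. By Lemma 4.5(1),
$$x_t^\dagger x_t=\|\beta\|^2+\langle\beta,\alpha\rangle N+\langle\alpha,\beta\rangle N^\dagger+\|\alpha\|^2N^\dagger N+o(1).$$
The left side tends to $\Phi_t(M^\dagger M)$, which is a scalar. Since $M$ is generic, $\alpha\to0$. Hence $R_t^\varepsilon x_t=W\otimes\beta+o(1)$.

Both $T_sx_s$ and $R_s^\varepsilon x_s$ are direct summands of $R_t^\varepsilon x_t$. Taking the limit in the first gives $T_sz_s^t(M)\in W\otimes E_s$, and (1) follows by density. The second gives
$$R_s^\varepsilon x_s=W\otimes\beta'+o(1),\qquad\beta'\text{ bounded.}\tag{$*$}$$

*The later fault.* Let $y$ be the amplitude of $s$ calls that applies $U_iL$ at call $s$ and the main operators elsewhere. Then $y\to z_s^s(L)$. Apply Lemma 4.5(2) to $\varepsilon^2y$ and divide by $\varepsilon^2$. The double fault $W_3$ contributes only $O(\varepsilon)$, so
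$$R_s^\varepsilon y=W_0\otimes\gamma_0+W_1\otimes\gamma_1+W_2\otimes\gamma_2+O(\varepsilon).$$
The limits of $W_0,W_1,W_2$ are linearly independent, so the vectors $\gamma_k$ are bounded. By Lemma 4.5(1), $x_s^\dagger y=(R_s^\varepsilon x_s)^\dagger R_s^\varepsilon y$. Using $(*)$ and passing to the limit, we get
$$z_s^t(M)^\dagger z_s^s(L)\in\mathrm{sp}\big(1,\pi_i(L),\pi_j(M)\big).$$
By continuity, this holds for every $M\in\mathcal M$ for which the three spanning matrices are independent. This proves the first claim of (2).

*Removing the last term in case (A).* Work in the quotient $M_D/\mathrm{sp}(1,\pi_i(L))$. Let $f(M)$ be the class of $z_s^t(M)^\dagger z_s^s(L)$, and let $g(M)$ be the class of $\pi_j(M)$. We have shown that $f(M)\wedge g(M)=0$ on a dense set, hence for all $M\in M_{d_j}$.

The map $f$ is antilinear and $g$ is linear. So polarisation gives $f(M)\wedge g(M')=0$ for all $M$ and $M'$. The rank of $g$ is at least $d_j^2-2\ge2$. Hence $f=0$. ∎

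### 4.2. Rigidity proof

We prove Theorem 4.1 by induction on $n$. A process without arguments is a constant unitary, so assume $n\ge1$. A prime will denote the derivative at $\theta=0$ when one unitary $U_j$ is replaced by $U_je^{\mathrm i\theta H}$, with $H$ Hermitian.

**Step 1: some call is not blind at some point of $\mathcal U$.** Suppose otherwise. The procedure stops, so there are $r$ and $U\in\mathcal U$ with $T_rz_r\ne0$. By Lemma 4.5(2), $T_rz_r=W(U)\otimes\varphi(U)$ throughout $\mathcal U$. The vector $\varphi$ is smooth in $U$, being a normalised partial trace of $W^\dagger T_rz_r$.

Differentiate with $j=1$ and a non-scalar $H$:
$$\mathrm i\sum_{t\le r,\ \iota(t)=1}T_rz_r^t(H)=\mathrm i\,W\pi_1(H)\otimes\varphi+W\otimes\varphi'.$$
The left side lies in $W\otimes E_r$ by Lemma 4.7(1). The right side does not, because $\varphi\ne0$ and $\pi_1(H)$ is not a scalar. This is a contradiction.

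**Step 2: the first such call sees a constant.** Let $s$ be the least call that is not blind at some point of $\mathcal U$, and let $i=\iota(s)$. Let $\mathcal O$ be the set of pairs $(U,v)$, with $U\in\mathcal U$, for which $\Phi_s(L_v)$ is not a scalar. This set is open. It is nonempty, because $\Phi_s(1)$ is always a scalar by Lemma 4.6.

Write $L=L_v$ and $\Pi=\pi_i^U(L)$. On $\mathcal O$, Lemma 4.6 gives
$$\Phi_s(L)=p\,\Pi+q,$$
where $p$ and $q$ are smooth scalar functions and $p\ne0$. We claim that $\Pi'=0$ on $\mathcal O$, for all $j$ and $H$.

Fix a point of $\mathcal O$ and an index $j$. Consider first the matrices $H$ with $\pi_j(H)\notin\mathrm{sp}(1,\Pi)$, which form a dense open set. The product rule gives
$$\Phi_s(L)'=\sum_{t<s,\ \iota(t)=j}\Big(-\mathrm i\,z_s^t(H)^\dagger z_s^s(L)+\mathrm i\,z_s^s(L)^\dagger z_s^t(H)\Big).$$
All calls $t<s$ are blind, so Lemma 4.7(2) applies to each term or to its adjoint. Since $\Phi_s(L)'=p'\Pi+p\,\Pi'+q'$ and $p\neq0$, we obtain
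$$\Pi'=a+b\,\Pi+c\,\pi_j(H)$$
for scalars $a,b,c$. In cases (A) and (C), $c=0$.

Write matrices in blocks along the two eigenspaces of $\Pi$. Differentiating $\Pi^2=1$ shows that the diagonal blocks of $\Pi'$ vanish. So $c=0$ implies $\Pi'=0$. As $\Pi'$ is real-linear in $H$, this proves the claim in cases (A) and (C).

In case (B), suppose that $\Pi'\ne0$ for some $H$. Then $\Pi'\neq0$, and so $c\ne0$, on a dense set of $H$. For these $H$, both diagonal blocks of $\pi_j(H)$ are scalars. By continuity, the same holds for every Hermitian $H$. Write
$$\pi_j(H)=\begin{pmatrix}\lambda&S\\S^\dagger&\mu\end{pmatrix}.$$
The diagonal blocks of $\pi_j(H)^2=\pi_j(H^2)$ are scalars too. So $SS^\dagger$ and $S^\dagger S$ are scalars, and both equal $\|S\|^2$. Multiplying out gives
$$(\pi_j(H)-\lambda)(\pi_j(H)-\mu)=\|S\|^2.$$
By Lemma 4.2, every Hermitian $H\in M_{d_j}$ then satisfies a quadratic equation. This is false for $d_j\ge3$, so the claim holds in case (B) as well.

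For fixed $j$ and $H$, the function $(U,v)\mapsto\Pi'$ is real-analytic on the product of the unitary groups and the unit sphere. This manifold is connected, and the function vanishes on the open set $\mathcal O$. So it vanishes everywhere. Hence $\pi_i^U(L_v)$ is independent of $U$ for every $v$, and therefore $\pi_i^U$ is independent of $U$.

**Step 3: induction.** Choose $U^0\in\mathcal U$ and apply Lemma 4.4. It remains to show that $W'$ is sequential, which is trivial if $n=1$.

For $n>1$, replace each call to argument $i$ by the fixed gate $U_i^0$, together with a call to another argument on a blank ancilla. The resulting procedure realises $W'$ in the same sense, (A), (B) or (C), on the slice of $\mathcal N$ through $U_i^0$. This slice is open and contains a tuple of gates. By induction $W'$ is sequential, and so is $W$. ∎

## 5. Exact gates and closed inputs

Theorem 4.1 uses arbitrarily little noise. With no noise at all, the norm condition is enough, even for nonlinear programs.

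We rely on a result of Chen, Mo, Liu, Zhang and Wang [18, Theorem 1]. For each $d$, there is a circuit with $O(d^2)$ calls to an unknown $U\in SU(d)$ that implements $U^\dagger$ exactly and deterministically. For an arbitrary unitary $U$, the same circuit gives $U^\dagger$ up to a global phase.

**Theorem 5.1 (Exact gates).** *Let $\mathbf t$ be a norm-preserving program and $F=[\![\mathbf t]\!]$. If $F$ is homogeneous in each argument, then a bounded procedure sends every tuple of gates $U$ to the channel $\rho\mapsto F(U)\rho F(U)^\dagger$. For arbitrary $F$, the same holds if the procedure is given the controlled gates $1\oplus U_i$.*

*Proof.* Let $F$ have degree $k_i$ in argument $i$, and put $\mathbf U=\bigotimes_iU_i^{\otimes k_i}$. The entries of $F(U)$ are linear in those of $\mathbf U$. So $F(U)=A(\mathbf U\otimes1_m)B$ for some fixed $A$, $B$ and $m$.

Let $\theta=\pi/(4\ell+2)$, with $\ell$ a large integer. We can then rescale $A$ and $B$ to contractions with $A(\mathbf U\otimes1)B=\sin\theta\,F(U)$. Enlarge $m$, and complete $B$ and $A^\dagger$ to isometries $I$ and $O$, using two new orthogonal sectors of $\mathbb C^m$. With $\Theta=\mathbf U\otimes1$, we get
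$$O^\dagger\Theta I=\sin\theta\,F(U).$$

We now apply oblivious amplitude amplification [19]. For a unit vector $\psi$, write $\Theta I\psi=\sin\theta\,a+\cos\theta\,b$, where $a=OF(U)\psi$ and $O^\dagger b=0$. Let $P=\Theta II^\dagger\Theta^\dagger$. It fixes $\Theta I\psi$, and it sends $a$ to $\sin\theta\,\Theta I\psi$ because $F(U)$ is an isometry. Hence $(2P-1)(1-2OO^\dagger)$ rotates the plane of $a$ and $b$ by $2\theta$.

After $\ell$ rotations, $\Theta I\psi$ has become $a$, from which we read off $F(U)\psi$. The uses of $\Theta^\dagger$ are implemented by [18].

For arbitrary $F$, make each monomial homogeneous by multiplying it by powers of the top-left entries of the matrices $1\oplus U_i$. These entries equal $1$, so the same construction applies. ∎

The obstruction in Theorem 4.1 also needs a quantum input, which a failed attempt would damage. The next result simply repeats the known simulation by postselection [7, 20].

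**Proposition 5.2 (No quantum input).** *Let $W$ be multilinear with values in $\mathbb C^D$, and suppose that $W[C]$ has trace one for all channels $C$. Then a procedure with a finite expected number of calls realises $W$ on all channels.*

*Proof.* Let $\Omega_i$ be a maximally entangled state of dimension $d_i\times d_i$. By multilinearity, there are a contraction $S$ and a constant $c>0$ such that
$$S\,\textstyle\bigotimes_i(K_i\otimes1)\Omega_i=c\,W(K).$$
Apply each $C_i$ to one half of $\Omega_i$, and perform a measurement that has $S$ as one of its operators. That outcome occurs with probability $c^2$ and leaves the state $W[C]$. Repeat until it occurs. ∎

So recursion does realise the switch on any fixed input state. In particular, Theorem 4.1 does not extend as stated from unitaries to isometries.

## 6. Quantum control versus classical control

In a sequential process, $\pi^U_{\sigma(1)}$ does not depend on $U$. This gives a quick way to see that a process is not realisable.

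**Example 6.1.**

- For the switch, $\pi_1^U(L)=|0\rangle\langle0|\otimes L+|1\rangle\langle1|\otimes U_2^\dagger LU_2$. This depends on $U_2$, and symmetrically $\pi_2^U$ depends on $U_1$. So no procedure realises the switch on all channels, even with unboundedly many calls.
- With indices modulo $3$, let
$$W(K_0,K_1,K_2)=\sum_c|c\rangle\langle c|\otimes K_{c+1}K_c\otimes K_{c+2}.$$
Each $\pi_{c+1}^U$ depends on $U_c$, so $W$ is not realisable on all channels. Yet fixing any one argument to a gate leaves a sequential process.
- Transposition $K\mapsto K^T$ is a process with $\pi_1^U(L)=\bar UL^TU^T$. It is realisable on gates. No bounded procedure realises it on barycentric channels, and for $d\ge3$ no procedure does.

The standard higher-order language with classical control is the quantum λ-calculus with recursion [21]. We take it with constants for all unitary gates. Let $Q_1,\dots,Q_n,Q$ be tensor powers of the qubit type, and let $W$ be a process of the corresponding dimensions.

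**Corollary 6.2 (Definability with classical control).** *The following are equivalent.*

1. *Some closed term of type $!(Q_1\multimap Q_1)\multimap\cdots\multimap\,!(Q_n\multimap Q_n)\multimap Q\multimap Q$ computes $W[C]$ whenever its arguments compute the channels $C$.*
2. *The process $W$ is sequential.*

*Proof.* A sequential process is a circuit, and a circuit is a term.

Conversely, run the abstract machine of the calculus with opaque constants in place of the arguments. By Remark 3.3 this is a procedure. A duplicable value holds no qubits, so each call to it is an independent use of its channel. Every channel is computed by some term, by Stinespring dilation. So the procedure realises $W$ on all channels, and Theorem 4.1(A) applies. ∎

The definition of realisability quantifies over infinite machines. The theorem turns it into a finite condition.

**Corollary 6.3 (Decidability).** *Given a program with algebraic scalars and $D'=D$, one can decide whether it denotes a process that is realisable on all channels.*

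*Proof.* Compute $[\![\mathbf t]\!]$ by evaluation. Being a sequential process is a first-order property of its coefficients over the reals, so Tarski's decision procedure applies. ∎

## 7. Summary of contributions

We have compared the norm condition on second-order terms of *Lineal* with realisability on a quantum computer.

- A unitary process is realisable on noisy black boxes if and only if it is sequential. This holds with unbounded recursion, in every dimension, and for arbitrarily weak noise (Theorem 4.1).
- On exact gates, every norm-preserving program is a finite circuit, with controlled calls if it is not homogeneous (Theorem 5.1).
- The unitary processes definable with classical control, duplication and recursion are exactly the sequential ones, and this class is decidable (Corollaries 6.2 and 6.3).

So a type system that is to certify exact black-box execution of these programs must enforce an order on the calls as well as a norm. Those two conditions are also sufficient.

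Our results concern exact realisation. Approximate realisation on channels is possible by tomography whenever $W[C]$ is always a channel. We leave two problems open. The first is whether (B) holds for qubit arguments. The second is the classification of isometric and mixed processes, which must accommodate both Theorem 4.1 and Proposition 5.2.

## Appendix A. Omitted proofs

### A.1. Proof of Lemma 2.2

Denotations are polynomial by definition. For the converse, note that the only basis state of $\mathbb C^1$ is the identity $\lambda y\,y$. When $f_i$ is $\ulcorner X_i\urcorner$, the term $\ulcorner\langle a|\urcorner\,(f_i\,|b\rangle)$ therefore evaluates to copies of the identity, with total weight $(X_i)_{ab}$. Applying this term to another one multiplies the value of the latter by that entry.

Nested applications, scalars and sums now produce any combination of basis states with polynomial coefficients. Use such combinations as the columns of a matrix term, and abstract over $f_1,\dots,f_n$. ∎

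### A.2. Proof of Lemma 4.7 in case (C)

The procedure is bounded, so every $R_s^0$ is an isometry. Put $J(M)=W^\dagger R_t^0z_t^t(M)$, which is linear in $M$.

Fix $e\in\mathcal E_t$. Let $f(M)$ and $g(M)$ be the classes of $(1\otimes\langle e|)J(M)$ and $\pi_j(M)$ in $M_D/\mathrm{sp}(1)$. By Lemma 4.6, $f(M)\wedge g(M)=0$ for every unitary $M$. This is a polynomial identity in the entries of $M$, and the unitary group is Zariski dense. So it holds for all $M$.

Thus $f(M)=c(M)g(M)$ whenever $g(M)\neq0$. If $g(M)$ and $g(M')$ are independent, then considering $M+M'$ shows that $c(M)=c(M')$. The rank of $g$ is $d_j^2-1\geq3$, so $c$ is constant and $f=cg$. Since $e$ was arbitrary, there is a fixed vector $\alpha$ such that
$$J(M)=\pi_j(M)\otimes\alpha+1\otimes\beta(M)\qquad\text{for all }M.$$

Now $J(M)^\dagger J(M)=\Phi_t(M^\dagger M)$ is a scalar. Taking $M$ generic gives $\alpha=0$. Hence $R_t^0z_t^t(M)\in W\otimes\mathcal E_t$ for all $M$.

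The operators $T_sz_s^t(M)$ and $R_s^0z_s^t(M)$ are direct summands of $R_t^0z_t^t(M)$, so they have the same form. The first gives (1). The second, together with Lemma 4.6, gives
$$z_s^t(M)^\dagger z_s^s(L)=\big(R_s^0z_s^t(M)\big)^\dagger R_s^0z_s^s(L)\in\mathrm{sp}\big(1,\pi_i(L)\big),$$
which is (2). ∎
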